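\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\H{{\mathbf{H}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\T{{\mathbf{T}}}
\newcommand\E{{\mathrm{E}}}
\newcommand\ESD{{\mathrm{ESD}}}
\newcommand\Dil{{\operatorname{Dil}}}
\newcommand\Trans{{\operatorname{Trans}}}
\newcommand\Energy{{\dot{\mathcal{H}}^1}}
\newcommand\size{{\operatorname{size}}}
\newcommand\crit{{\operatorname{crit}}}
\newcommand\eps{{\varepsilon}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Minimal-energy blowup solutions for wave maps]{A short construction of minimal-energy blowup solutions for wave maps into hyperbolic space}
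\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao reduced the construction of an almost periodic minimal-energy blowup solution, for wave maps from $\R^{1+2}$ to $\H^m$, to entropy bounds for delocalised or dispersed data. We give a simpler proof of this reduction. The main point is that a solution of the covariant heat equation which loses little mass is nearly invariant under small translations. Compactness in the energy space then follows directly from the Kolmogorov--Riesz theorem, with no appeal to parabolic regularity or to stability of the harmonic map heat flow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns one step in Tao's proof \cite{III,IV,V,VI,VII} of global regularity for two-dimensional wave maps into hyperbolic space, namely the main theorem of \cite{VI}. We begin with the setting of that theorem.

Let $\H$ be hyperbolic space of a fixed dimension $m \geq 1$, realised as a hyperboloid in $\R^{1+m}$. A \emph{classical wave map} $(\phi,I)$ is a smooth solution $\phi: I \times \R^2 \to \H$ of $(\phi^*\nabla)^\alpha \partial_\alpha \phi = 0$ that is Schwartz in space modulo a constant. Its data $\phi[t] := (\phi(t),\partial_t\phi(t))$ at any one time determine it (see \cite{SS}). These data belong to the space $\S$ of \emph{classical data}, consisting of pairs $\Phi = (\phi_0,\phi_1)$ with $\phi_0$ Schwartz modulo a constant and $\phi_1$ a Schwartz section of $\phi_0^* T\H$. The energy
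$$ \E(\Phi) := \int_{\R^2} \T_{00}(\Phi)\ dx, \qquad \T_{00}(\Phi) := \frac12 |\nabla_x \phi_0|^2 + \frac12 |\phi_1|^2, $$
is conserved. It is also invariant under the symmetries of the equation: translations in space and time, time reversal, rotations of the target, and dilations. Spatial translations and dilations act on data by
$$ \Trans_{x_0} \Phi := \Phi(\cdot - x_0), \qquad \Dil_\lambda \Phi := (\phi_0(\cdot/\lambda), \lambda^{-1}\phi_1(\cdot/\lambda)). $$

The statement of the problem rests on the following local theory.

\begin{theorem}[Energy space and local well-posedness \cite{IV,V}]\label{lwp}
There is a complete metric space $(\Energy,d)$, and a continuous map $\iota: \S \to \Energy$ with dense image, such that $\E$ extends continuously to $\Energy$ and $\Trans_{x_0}$, $\Dil_\lambda$ extend to isometries. Each $\Phi \in \Energy$ has a \emph{maximal Cauchy development}, which is a continuous curve $\phi: I \to \Energy$ on an open interval $I \ni 0$ with $\phi[0] = \Phi$. It has these properties.
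\begin{itemize}
\item[(i)] (Persistence of regularity) If $\Phi = \iota(\tilde\Phi)$, then $\phi[t] = \iota(\tilde\phi[t])$ for a classical wave map $(\tilde\phi,I)$ with $\tilde\phi[0] = \tilde\Phi$.
\item[(ii)] (Continuous dependence) If $\Phi_n \to \Phi$ and $J \subset I$ is compact, then the developments of the $\Phi_n$ are eventually defined on $J$, and converge to $\phi$ uniformly there.
\item[(iii)] (Maximality) $\phi[t]$ has no limit point as $t$ tends to a finite endpoint of $I$.
\end{itemize}
\end{theorem}

The metric $d$ is recalled in Section \ref{energy-sec}. Other initial times are handled by time translation. We keep the names that \cite{VI} gives to the next two statements.

\begin{conjecture}[Global well-posedness]\label{gwp}
All maximal Cauchy developments are defined on the whole of $\R$.
\end{conjecture}

Call a development $\phi: I \to \Energy$ \emph{almost periodic} if, for some functions $N: I \to (0,\infty)$ and $x: I \to \R^2$, the set $\{ \Dil_{N(t)} \Trans_{-x(t)} \phi[t] : t \in I \}$ is precompact.

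\begin{conjecture}[Minimal-energy blowup solution]\label{minimal}
If Conjecture \ref{gwp} is false, then some maximal Cauchy development of non-zero energy is almost periodic.
\end{conjecture}

By the Liouville theorem of \cite{III,IV,V}, an almost periodic maximal Cauchy development has zero energy. Hence Conjecture \ref{minimal} implies Conjecture \ref{gwp}, and with it global regularity for classical data.

Statements like Conjecture \ref{minimal} descend from the induction on energy of Bourgain \cite{B}, as developed in \cite{CKSTT}. For semilinear equations they are usually derived from a Palais--Smale condition modulo symmetries, which is in turn proved by profile decomposition \cite{Ke,KM,TVZ}. Global regularity for wave maps was also proved by Sterbenz and Tataru \cite{ST1,ST2} and, for $m=2$, by Krieger and Schlag \cite{KS}; we make no use of those results. The theorem of \cite{VI} deduces Conjecture \ref{minimal} from two groups of hypotheses, which are the subject of \cite{VII} and which we now state.

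\subsection{$(A,\mu)$-wave maps}

Suppose that for each $A > 0$ and $0 < \mu \leq 1$ we are given a class of classical wave maps on compact intervals, called \emph{$(A,\mu)$-wave maps}. The \emph{$(A,\mu)$-entropy} of $\phi$ on a compact interval $J$ is the smallest number of compact subintervals covering $J$ on each of which $\phi$ is an $(A,\mu)$-wave map. An energy $E>0$ is \emph{good} if, for some $A,\mu,M$, all classical wave maps of energy at most $E$ on compact intervals have $(A,\mu)$-entropy at most $M$. Otherwise it is \emph{bad}.

\begin{hypothesis}[{Properties of $(A,\mu)$-wave maps; \cite[Theorem 1.8]{VI}}]\label{hyp1}\
\begin{itemize}
\item[(i)] (Monotonicity) The classes increase with $A$ and $\mu$, and are closed under restriction to subintervals.
\item[(ii)] (Symmetries) Each class is preserved by the symmetries of the equation.
\item[(iii)] (Divisibility) For $\mu$ small enough in terms of $A$, and any $0 < \mu' \leq 1$, the $(O(A),\mu')$-entropy of an $(A,\mu)$-wave map is $O_{A,\mu,\mu'}(1)$.
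\item[(iv)] (Continuity) Let $\mu < 1$ be small enough in terms of $A$. Let $(\phi^{(n)},J_n)$ be $(A,\mu)$-wave maps, where the $J_n$ increase and exhaust the interior of a compact interval $J$. If they converge in $\Energy$ locally uniformly on that interior, then the limit has a continuous extension $J \to \Energy$.
\item[(v)] (Small data) For each $\mu$, classical wave maps of sufficiently small energy are $(\mu,\mu)$-wave maps.
\item[(vi)] (Local theory) Given $\mu$, and $\Phi \in \Energy$ with $\E(\Phi) \leq E$, there is $\tau > 0$ such that all classical data sufficiently close to $\Phi$ in $\Energy$ extend to $(O_E(1),\mu)$-wave maps on $[-\tau,\tau]$.
\end{itemize}
\end{hypothesis}

There is one point of interpretation. The proof of \cite[Lemma 3.1]{VI} applies divisibility to the parameters $(A,\mu)$ that witness a good energy. We read the hypothesis in the same way: \emph{these parameters may be taken in the range where} (iii) \emph{applies}. This does not follow formally from the printed wording, but without it goodness would carry no information. Indeed, declaring every classical wave map of energy at most $A$ to be an $(A,1)$-wave map preserves (i)--(vi) and makes all energies good. As in \cite{VI}, the reading is needed to pass from good energies to global existence. That step, Lemma \ref{global}, is the only place where we use it, or use (iii) and (iv) at all.

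\subsection{Energy spectral distribution}

The harmonic map heat flow, started from $\Phi \in \S$, dissipates energy at heat time $s$ at a rate $\ESD(\Phi)(s) \geq 0$, defined in \eqref{esd-def} below. We will check in Section \ref{energy-sec} that this function is unaffected by spatial translations, and that
\begin{equation}\label{esd-basic}
\int_0^\infty \ESD(\Phi)(s)\ ds = \E(\Phi), \qquad \ESD(\Dil_\lambda \Phi)(s) = \lambda^{-2} \ESD(\Phi)(s/\lambda^2).
\end{equation}
We call a sequence $\Phi_n \in \S$ \emph{tight in frequency}, respectively \emph{tight in space}, if
$$ \sup_n \int_{s \notin [1/R,R]} \ESD(\Phi_n)\ ds \to 0, \quad \text{respectively} \quad \sup_n \int_{|x| \geq R} \T_{00}(\Phi_n)\ dx \to 0, $$
as $R \to \infty$.

\begin{hypothesis}[{Entropy bounds; \cite[Theorems 1.12, 1.14, 1.16]{VI}}]\label{hyp2}
Let all energies below $E_0 \in (0,\infty)$ be good, and let $\Phi_n \in \S$ satisfy $\limsup \E(\Phi_n) \leq E_0$. Assume one of the following, where $\eps > 0$ is fixed and $R_n \to \infty$.
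\begin{itemize}
\item[(a)] (Frequency delocalisation) The integral of $\ESD(\Phi_n)$ over $(1/R_n,R_n)$ tends to zero, while its integrals over $(0,1/R_n]$ and $[R_n,\infty)$ are both at least $\eps$.
\item[(b)] (Spatial dispersion) The sequence is tight in frequency, and
$$\sup_{x_0 \in \R^2} \int_{|x-x_0| \leq 1} \T_{00}(\Phi_n)\ dx \to 0.$$
\item[(c)] (Spatial delocalisation) The sequence is tight in frequency, and the integrals of $\T_{00}(\Phi_n)$ over $|x| \leq 1$ and $|x| \geq R_n$ are both at least $\eps$.
\end{itemize}
Then there are $A,M$ such that, for all large $n$ and all $t_- \leq 0 \leq t_+$, the data $\Phi_n$ extend to a classical wave map of $(A,1)$-entropy at most $M$. This extension is to $[t_-,t_+]$ in cases (a) and (c), and to at least one of $[t_-,0]$, $[0,t_+]$ in case (b).
\end{hypothesis}

\subsection{Main result}

We give a new proof of \cite[Theorem 1.18]{VI}.

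\begin{theorem}[Reduction to entropy bounds]\label{main}
If some notion of $(A,\mu)$-wave map satisfies Hypotheses \ref{hyp1} and \ref{hyp2}, then Conjecture \ref{minimal} holds. Consequently, so do Conjecture \ref{gwp} and global regularity for classical data.
\end{theorem}

The argument of \cite{VI}, which is the only earlier one known to us, has two substantial analytic parts. We replace the first and remove the second.

The first is the compactness of data that are tight in frequency and space. In \cite[\S 4.10]{VI} this is obtained from higher-order parabolic regularity in the caloric gauge, the Arzel\`a--Ascoli theorem, two tightness lemmas, and a separate analysis of the velocity at $s=0$. We use a single translation estimate, Lemma \ref{key}, for both position and velocity. The only information it needs about the connection is an $L^2$ bound, which we prove in a few lines. Its proof borrows from \cite[Lemma 4.13]{VI} the device of pairing a solution with its own value at a later heat time. For the flat heat equation it amounts to the link between Fourier tails and $L^2$ equicontinuity used by Pego \cite{P}.

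The second is the continuity of $\ESD$ on $\Energy$ \cite[Proposition 3.2(iii)]{VI}, which depends on the estimates of \cite{IV} for differences of heat flows. It serves to carry localisation bounds, proved uniformly in time, over to the limiting solution. We never evaluate $\ESD$ on non-classical data. Instead we prove a Palais--Smale condition for classical data at one time, in the manner of \cite{KM,TVZ}, and pass to the limit by a covering argument in the metric space $\Energy$. The order in which Hypothesis \ref{hyp2}(a)--(c) are applied, and the trick of starting from the middle of a long time interval, are as in \cite{B,CKSTT,VI}.

\section{Notation}

The notations $X \lesssim Y$ and $X = O(Y)$ mean $|X| \leq CY$, where $C$ depends only on $m$ and on any parameters shown as subscripts. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\R^2)$. Repeated indices $j$ are summed over $1,2$. Matrices carry the Hilbert--Schmidt inner product, and $u \wedge v := uv^* - vu^*$ for $u,v \in \R^m$. The \emph{solution} of $\Phi \in \S$ is the classical wave map with $\phi[0] = \Phi$ on its largest interval of existence.

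\section{Overview of argument}\label{overview-sec}

This section proves Theorem \ref{main}, assuming \eqref{esd-basic} and the following proposition. Both are established in Section \ref{energy-sec}.

\begin{proposition}[Compactness]\label{compact}
If $\Phi_n \in \S$ has bounded energy and is tight in frequency and in space, then $\{\iota(\Phi_n)\}$ is precompact in $\Energy$.
\end{proposition}

We first dispose of the case in which there is no bad energy.

\begin{lemma}[Good energies give global solutions]\label{global}
If $E$ is good, then the maximal Cauchy development $\phi: I \to \Energy$ of any data of energy less than $E$ is global.
\end{lemma}

\begin{proof}
Suppose that $T := \sup I$ is finite; a finite left endpoint is treated identically. By divisibility we may choose $A,\mu,M$ witnessing that $E$ is good, with $\mu$ small enough for Hypothesis \ref{hyp1}(iv).

Approximate $\phi[0]$ by classical data of energy less than $E$. By Theorem \ref{lwp}, a subsequence of their solutions $\phi^{(n)}$ exists on intervals $[0,T_n] \subset I$ with $T_n \to T$, and converges to $\phi$ locally uniformly on $[0,T)$. Cover $[0,T_n]$ by $M$ subintervals on which $\phi^{(n)}$ is an $(A,\mu)$-wave map, and pass to a subsequence along which all $2M$ endpoints converge. The limiting closed intervals cover $[0,T)$, so one of them is $[a,T]$ with $a < T$.

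Fix $a' \in (a,T)$. Along a further subsequence, $\phi^{(n)}$ is an $(A,\mu)$-wave map on $[a',b_n]$, with $b_n$ increasing to $T$. By Hypothesis \ref{hyp1}(iv), $\phi[t]$ converges as $t \to T$. This contradicts Theorem \ref{lwp}(iii).
\end{proof}

Assume from now on that Conjecture \ref{gwp} is false. The supremum $E_\crit$ of the good energies is then finite by Lemma \ref{global}, and positive by Hypothesis \ref{hyp1}(v). Energies below $E_\crit$ are good, and those above it are bad.

\subsection{Critical sequences}

Let $\size(\phi,J)$ be the least integer $k \geq 1$ such that the $(k,1)$-entropy of $\phi$ on $J$ is at most $k$. By Hypothesis \ref{hyp1}(i) and (ii), size is invariant under the symmetries, and is monotone and subadditive in $J$. An energy $E$ is good exactly when wave maps of energy at most $E$ have bounded size. Hypothesis \ref{hyp1}(vi) gives an integer $k_0$ with the following property. For every $\Phi \in \Energy$ of energy at most $E_\crit+1$ there is $\tau > 0$ such that
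\begin{equation}\label{local}
\size(\phi,[-\tau,\tau]) \leq k_0 \quad \text{for all solutions $\phi$ with $\iota(\phi[0])$ close enough to $\Phi$.}
\end{equation}

For $\Phi \in \S$ with solution $\phi$, define the \emph{two-sided size}
$$ \Sigma(\Phi) := \sup_{a \leq 0 \leq b} \min\big( \size(\phi,[a,0]), \size(\phi,[0,b]) \big), $$
where $a,b$ range over the interval of existence. It is invariant under translations and dilations. If $J$ is the interval with endpoints $0$ and $t$, then monotonicity and subadditivity give
\begin{equation}\label{shift}
\Sigma(\phi[0]) \leq \Sigma(\phi[t]) + \size(\phi,J).
\end{equation}

\begin{definition}[Critical sequences and normalised data]
A sequence $\Phi_n \in \S$ is \emph{critical} if $\E(\Phi_n) \to E_\crit$ and $\Sigma(\Phi_n) \to \infty$. Data $\Phi \in \S$ are \emph{normalised} if $\int_0^1 \ESD(\Phi)\ ds = \frac12 \E(\Phi) > 0$, and the function $x_0 \mapsto \int_{|x-x_0| \leq 1} \T_{00}(\Phi)\ dx$ is maximised at the origin.
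\end{definition}

Any data of positive energy can be normalised by a symmetry of the form $\Dil_\lambda \Trans_{-x_0}$. One first dilates, using \eqref{esd-basic}, and then translates to a maximum of the above function, which is continuous and vanishes at infinity. Criticality survives such symmetries, and passage to subsequences.

\begin{lemma}[Existence of critical sequences]\label{exist}
There is a critical sequence.
\end{lemma}

\begin{proof}
Let $n \geq k_0$. Since $E_\crit + 1/n$ is bad, some classical wave map $(\phi,[a,b])$ of at most this energy has size greater than $3n$. Let $t_0$ be the supremum of those $t \in [a,b]$ with $\size(\phi,[a,t]) \leq n$; by \eqref{local}, $t=a$ is one of them. Take $\tau$ from \eqref{local} for the data $\iota(\phi[t_0])$, and put $t_1 := \min(t_0+\tau,b)$. Then $\size(\phi,[a,t_1]) \leq n + k_0 \leq 2n$. Hence $t_1 < b$ and $\size(\phi,[t_1,b]) > n$. In particular $t_1 > t_0$, so $\size(\phi,[a,t_1]) > n$ as well.

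Thus $\Phi_n := \phi[t_1]$ has $\Sigma(\Phi_n) > n$ and $\E(\Phi_n) \leq E_\crit + 1/n$. Finally $\liminf \E(\Phi_n) \geq E_\crit$, because $\Sigma$ is bounded below any good energy.
\end{proof}

\subsection{Localisation in frequency and space}

The conclusion of Hypothesis \ref{hyp2} bounds $\Sigma(\Phi_n)$ for large $n$. Taking $E_0 = E_\crit$, we see that no critical sequence satisfies any of (a), (b), (c).

\begin{proposition}[Palais--Smale condition]\label{ps}
If $\Phi_n$ is a critical sequence of normalised data, then $\{\iota(\Phi_n)\}$ is precompact.
\end{proposition}

\begin{proof}
By Proposition \ref{compact} it is enough to prove tightness.

Suppose that tightness in frequency fails. After passing to a subsequence and relabelling, there is $\eps > 0$ such that $\ESD(\Phi_n)$ has mass at least $2\eps$ outside $[n^{-2n},n^{2n}]$. By the normalisation, one of the intervals $[n^{-2n},1]$, $[1,n^{2n}]$ then has mass at least $\eps$ on each side of it. Cut this interval into $n$ pieces of the form $[r/n,rn]$. One piece has mass at most $\E(\Phi_n)/n$. Dilating so that $r=1$ for this piece, we obtain a critical sequence satisfying (a) with $R_n = n$, which is impossible.

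So the sequence is tight in frequency. Since no subsequence satisfies (b), the normalisation shows that $\int_{|x| \leq 1} \T_{00}(\Phi_n)\ dx$ is bounded away from zero. If tightness in space failed, a subsequence would now satisfy (c).
\end{proof}

\subsection{Conclusion of the argument}

By Lemma \ref{exist} and Proposition \ref{ps}, there is a critical sequence $\Phi_n$ such that $\iota(\Phi_n)$ converges. Let $\phi: I \to \Energy$ be the maximal Cauchy development of the limit, and let $\phi^{(n)}$ be the solution of $\Phi_n$. For each $t \in I$, Theorem \ref{lwp} gives $\iota(\phi^{(n)}[t]) \to \phi[t]$, and therefore $\E(\phi[t]) = E_\crit > 0$.

The sequence $\phi^{(n)}[t]$, defined for large $n$, is again critical. Indeed, by \eqref{local} every time in $I$ has a neighbourhood on which $\phi^{(n)}$ has size at most $k_0$ for all large $n$. Finitely many of these neighbourhoods cover the interval between $0$ and $t$, so \eqref{shift} gives $\Sigma(\phi^{(n)}[t]) \geq \Sigma(\Phi_n) - O_{\phi,t}(1)$ for large $n$.

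It remains to show that $\phi$ is almost periodic. Exhaust $I$ by compact intervals, and cut the $l$-th of them into finitely many compact pieces whose images under $\phi$ have diameter at most $1/l$. Listing all the pieces gives compact intervals $J_1,J_2,\ldots$ which cover $I$ and satisfy $\operatorname{diam} \phi[J_i] \to 0$.

Pick $t_i \in J_i$. By the criticality just proved, we can choose $n_i$ so large that the data $\Theta_i := \phi^{(n_i)}[t_i]$ have positive energy, form a critical sequence, and satisfy $d(\iota(\Theta_i),\phi[t_i]) \to 0$. Let $g_i = \Dil_{N_i} \Trans_{-x_i}$ normalise $\Theta_i$. The set $K_0 := \{ \iota(g_i \Theta_i) : i \geq 1\}$ is precompact by Proposition \ref{ps}.

Since $g_i$ is an isometry, for every $\eps > 0$ all but finitely many of the compact sets $g_i \phi[J_i]$ lie within $\eps$ of $K_0$. Their union is therefore totally bounded, and so precompact. For $t \in I$, set $N(t) := N_i$ and $x(t) := x_i$, where $J_i$ is the first interval containing $t$. With these functions $\phi$ is almost periodic, and Theorem \ref{main} is proved.

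\section{The energy space}\label{energy-sec}

We now define $d$ and $\ESD$, and prove \eqref{esd-basic} and Proposition \ref{compact}.

\subsection{The caloric gauge}

Let $\Phi \in \S$. Extend its solution $\phi$, for $t$ near $0$, to heat times $s \geq 0$ by the harmonic map heat flow $\partial_s \phi = (\phi^*\nabla)_j \partial_j \phi$ of Eells and Sampson \cite{ES}. A \emph{caloric gauge} is an orthonormal frame of $\phi^* T\H$ that is parallel in $s$ and tends to a constant frame as $s \to \infty$. Restrict to $t=0$, and let
$$\psi_s,\psi_t,\psi_1,\psi_2: [0,\infty) \times \R^2 \to \R^m$$
be the components of $\partial_s\phi, \partial_t \phi, \partial_1 \phi, \partial_2\phi$ in this frame. The connection becomes $D_j = \partial_j + A_j$, with $A_j$ skew-symmetric. A subscript $x$ collects the two spatial components, so that
$$\T_{00}(\Phi) = \tfrac12 |\psi_x(0)|^2 + \tfrac12 |\psi_t(0)|^2.$$
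We quote only the existence of the gauge and its equations of motion; see \cite[Lemma 3.11, Theorems 3.12 and 3.16]{IV} and \cite[Proposition 5.4]{V}.

\begin{theorem}[Caloric gauge]\label{caloric}
The heat flow and the caloric gauge exist and are smooth, and they are unique once the constant frame is chosen. The fields $\psi_s,\psi_t,\psi_j$ and their covariant derivatives decay rapidly in $x$, locally uniformly in $s \geq 0$. One has
\begin{equation}\label{motion}
\psi_s = D_j \psi_j, \qquad \partial_s \psi_j = D_j \psi_s, \qquad A_j(s) = \int_s^\infty (\psi_s \wedge \psi_j)(s')\ ds',
\end{equation}
and each of $u = \psi_s,\psi_t,\psi_1,\psi_2$ solves the covariant heat equation
\begin{equation}\label{heat}
\partial_s u = D_j D_j u - (u \wedge \psi_j)\psi_j.
\end{equation}
\end{theorem}

By definition, $\Energy$ is the completion of $\S$, modulo rotations of the target, in the metric
\begin{equation}\label{metric}
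d(\iota(\Phi),\iota(\Phi'))^2 := \inf \left( \int_0^\infty \|\psi_s - \psi'_s\|^2\ ds + \frac12 \|\psi_t(0) - \psi'_t(0)\|^2 \right).
\end{equation}
The infimum is over the choices of constant frame for $\Phi$ and $\Phi'$.

\subsection{The energy spectral distribution}

Associated to \eqref{heat} is the non-negative symmetric form
$$ Q_s(u,v) := \int_{\R^2} D_j u \cdot D_j v + \frac12 (u \wedge \psi_j) \cdot (v \wedge \psi_j)\ dx, \qquad Q_s(u) := Q_s(u,u), $$
whose coefficients $A_j,\psi_j$ are evaluated at heat time $s$. The definition of the energy spectral distribution in \cite{VI} reads
\begin{equation}\label{esd-def}
\ESD(\Phi)(s) := \|\psi_s(s)\|^2 + Q_s(\psi_t(s)).
\end{equation}
Translating $\Phi$ translates the heat flow, and dilating $\Phi$ replaces the heat flow by $\phi(s/\lambda^2,t/\lambda,x/\lambda)$. This gives the translation invariance of $\ESD$ and the second identity in \eqref{esd-basic}.

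Let $u$ be any of the four fields in Theorem \ref{caloric}, and let $0 \leq a \leq b$. For smooth $v \in L^2$ with $Q_s(v) < \infty$, an integration by parts gives
\begin{equation}\label{weak}
\langle \partial_s u(s), v \rangle = -Q_s(u(s),v).
\end{equation}
In particular,
\begin{equation}\label{mass}
\|u(a)\|^2 - \|u(b)\|^2 = 2\int_a^b Q_s(u(s))\ ds.
\end{equation}
Equation \eqref{heat} also gives $(\partial_s - \Delta)|u|^2 \leq -2|D_x u|^2$. Since $|\nabla |u|^2| \leq 2|u||D_x u|$, the bounded function $(|u|^2+\eps^2)^{1/2}$ is a subsolution of the heat equation. Applying the maximum principle and letting $\eps \to 0$, we get the standard bound
\begin{equation}\label{dom}
|u(b)| \leq e^{(b-a)\Delta} |u(a)|.
\end{equation}
It follows that $\|u(s)\| \to 0$ as $s \to \infty$. Next, \eqref{motion} gives
\begin{equation}\label{flux}
\tfrac12 \partial_s |\psi_x|^2 = \partial_j (\psi_j \cdot \psi_s) - |\psi_s|^2.
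\end{equation}
Integrating this yields $\int_0^\infty \|\psi_s\|^2\ ds = \frac12 \|\psi_x(0)\|^2$, while \eqref{mass} yields $\int_0^\infty Q_s(\psi_t(s))\ ds = \frac12\|\psi_t(0)\|^2$. The sum of these is the first identity in \eqref{esd-basic}.

The coefficients of \eqref{heat} obey the following bound, which is known from \cite{IV}. We include a proof.

\begin{lemma}[$L^2$ bound for the coefficients]\label{coeff}
If $\E(\Phi) \leq E$, then $\|\psi_x(s)\| + \|A_x(s)\| \lesssim_E 1$ for all $s \geq 0$.
\end{lemma}

\begin{proof}
The bound on $\psi_x$ follows from \eqref{mass}. For $f \in L^2(\R^2)$, Fourier inversion and Schur's test with the weight $|\xi|^{-1}$ give
$$ \int_0^\infty \|e^{s\Delta} f\|_\infty^2\ ds \lesssim \iint \frac{|\hat f(\xi)| |\hat f(\xi')|}{|\xi|^2+|\xi'|^2}\ d\xi d\xi' \lesssim \|f\|^2 $$
(cf. \cite[Lemma 2.5]{IV}). By \eqref{dom}, therefore, $\int_0^\infty \|\psi_x\|_\infty^2\ ds \lesssim E$. Now \eqref{motion} and Cauchy--Schwarz give
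$$\|A_x(s)\| \lesssim \int_0^\infty \|\psi_s(s')\| \|\psi_x(s')\|_\infty\ ds' \lesssim E. \qedhere$$
\end{proof}

\subsection{Compactness}

The next lemma is the main estimate of the paper.

\begin{lemma}[Small dissipation gives equicontinuity]\label{key}
Let $\E(\Phi) \leq E$, and let $u$ be $\psi_s$ or $\psi_t$. Given $a \geq 0$ and $\sigma > 0$, put $\delta := \|u(a)\|^2 - \|u(a+\sigma)\|^2$. Then for $0 \leq r \leq \sigma/2$ and $y \in \R^2$,
$$ \|u(a+r,\cdot+y) - u(a)\|^2 \lesssim_E \delta^{1/2} \|u(a)\| + \frac{|y|^2}{\sigma} \|u(a)\|^2. $$
\end{lemma}

\begin{proof}
Write $X := \|u(a)\|$, so that $0 \leq \delta \leq X^2$. By \eqref{mass} there is $b \in [a+\sigma/2,a+\sigma]$ with $Q_b(u(b)) \leq \delta/\sigma$. Set $v := u(b)$. From \eqref{dom} we have $\|v\|_\infty \lesssim \sigma^{-1/2} X$. Lemma \ref{coeff} then gives
\begin{equation}\label{grad}
\|\nabla v\| \lesssim Q_b(v)^{1/2} + \|A_x(b)\| \|v\|_\infty \lesssim_E \sigma^{-1/2} X,
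\end{equation}
and hence, at every heat time $s$,
$$ Q_s(v) \lesssim \|\nabla v\|^2 + \big( \|A_x(s)\|^2 + \|\psi_x(s)\|^2 \big) \|v\|_\infty^2 \lesssim_E X^2/\sigma. $$
The function $\|u(s)-v\|^2$ vanishes at $s=b$, and its derivative is given by \eqref{weak}. So for $c \in [a,b]$, Cauchy--Schwarz and \eqref{mass} yield
\begin{align*}
\|u(c)-v\|^2 &= 2\int_c^b Q_s(u(s),u(s)-v)\ ds \\
&\leq \delta + (2\delta)^{1/2} \left( \int_c^b Q_s(v)\ ds \right)^{1/2} \lesssim_E \delta^{1/2} X.
\end{align*}
To finish, apply this with $c=a$ and $c=a+r$, and use \eqref{grad} in
\[ \|u(a+r,\cdot+y) - u(a)\| \leq \|u(a+r)-v\| + |y| \|\nabla v\| + \|v-u(a)\|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $E$ bound the energies, and choose a caloric gauge for each $\Phi_n$. We suppress $n$ from the notation for the fields. By \eqref{metric}, it suffices to show that the functions $\psi_t(0)$ are precompact in $L^2(\R^2)$, and that the functions $\psi_s$, extended by zero to negative $s$, are precompact in $L^2(\R^3)$. Both families are bounded, by \eqref{esd-basic}.

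We use the Kolmogorov--Riesz theorem (see \cite{HH}). It states that a bounded family of functions $f \in L^2(\R^k)$ is precompact if, uniformly over the family, $\|f(\cdot+z)-f\|_{L^2} \to 0$ as $z \to 0$ and $\|f\|_{L^2(|z| \geq R)} \to 0$ as $R \to \infty$.

\emph{Translations.} Let $\eta(\sigma) := \sup_n \int_0^\sigma \ESD(\Phi_n)\ ds \leq E$. By tightness in frequency, $\eta(\sigma) \to 0$ as $\sigma \to 0$. For $u = \psi_t$ and $a=r=0$, \eqref{mass} gives $\delta \leq 2\eta(\sigma)$. Lemma \ref{key} thus yields
$$ \|\psi_t(0,\cdot+y) - \psi_t(0)\|^2 \lesssim_E \eta(\sigma)^{1/2} + |y|^2/\sigma. $$
For $u = \psi_s$ we apply the lemma at every $a \geq 0$ and integrate. The mass losses $\delta = \delta(a)$ telescope:
$$ \int_0^\infty \delta(a)\ da = \int_0^\sigma \|\psi_s(a)\|^2\ da \leq \eta(\sigma). $$
Since $\int_0^\infty \|\psi_s(a)\|^2\ da \leq E$, Cauchy--Schwarz gives, for $0 \leq r \leq \sigma/2$,
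$$ \int_{\R} \|\psi_s(a+r,\cdot+y) - \psi_s(a)\|^2\ da \lesssim_E \eta(\sigma)^{1/2} + |y|^2/\sigma. $$
Here the range $a < 0$ contributes $\int_0^r \|\psi_s\|^2\ ds \leq \eta(\sigma)$. A change of variables gives the same bound for $-\sigma/2 \leq r \leq 0$. Taking first $\sigma$ and then $(r,y)$ small, we obtain the translation condition for both families.

\emph{Tails.} For $\psi_t(0)$ the tail condition follows from $|\psi_t(0)|^2 \leq 2\T_{00}(\Phi_n)$ and tightness in space. For $\psi_s$, the region $s \geq L$ has uniformly small mass when $L$ is large, by tightness in frequency. Take a smooth $\chi: \R^2 \to [0,1]$ which vanishes for $|x| \leq R$, equals $1$ for $|x| \geq 2R$, and has gradient $O(1/R)$. Integrating \eqref{flux} against $\chi$ over $[0,L] \times \R^2$ gives
$$ \int_0^L \int_{|x| \geq 2R} |\psi_s|^2\ dx ds \leq \int_{|x| \geq R} \T_{00}(\Phi_n)\ dx + O\left( \frac1R \int_0^L \|\psi_x\| \|\psi_s\|\ ds \right). $$
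The last term is $O_E(L^{1/2}/R)$. For fixed $L$, the right-hand side therefore tends to zero uniformly in $n$ as $R \to \infty$. This verifies the tail condition and completes the proof.
\end{proof}

\end{document}
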